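\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\bm{X}}
\newcommand{\D}{\bm{D}}
\newcommand{\W}{\bm{W}}
\newcommand{\pto}{\xrightarrow{p}}
\newcommand{\dto}{\xrightarrow{d}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cum}{cum}

\title{\bf Doubly Robust Inference with Confounded Social Links for Any Number and Size of Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{liu} estimates direct and spillover effects by augmented inverse probability weighting, with a propensity score that averages over the formation of the network. The confidence intervals are proved for many networks of bounded size when both nuisance models are correct. We remove both restrictions. For any number of networks of any sizes, including a single one, the same estimator is asymptotically normal as soon as either model is correct. We give a variance estimator that is consistent in both cases under random sampling of units or small groups, which settles a problem left open in that paper. Ties may depend on latent attributes and on treatment, and treatment may diffuse along ties. The structural requirements are that assignment and exposure have finite range and that units have a bounded expected number of potential contacts. No diverging bound on that number preserves the root-$N$ rate. We also prove that ordinary cross-fitting is valid in this setting for any convergent outcome learner, and that on one sparse network, convergence rates established for independent samples continue to hold.
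\end{abstract}

\noindent{\it Keywords:} Cross-Fitting, Doubly Robust Inference, Interference, Network Formation, Variance Estimation

\section{Introduction}

People choose their social ties for reasons that also affect their outcomes. \citet{liu} responds to this by treating the network as part of the assignment. The generalized propensity score is then the probability of an exposure level given covariates, averaged over both treatments and ties, and it enters an augmented inverse probability weighting (AIPW) estimator of a population effect. The main result of that paper, its Proposition~6, gives asymptotic normality and a consistent variance estimator for independent groups of bounded size, when the assignment model and the outcome model are both correct.

Data often consist of one large network, or of a few villages of very different sizes. And the usual reason to choose a doubly robust estimator is that one of the models may be wrong. For a single network, \citet{liu} sketches a proof under a correct outcome model, and leaves open whether the variance can be estimated when only the score is correct. The difficulty is that part of the variance then comes from networks that could have formed and did not.

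Our main result, Proposition~\ref{main}, gives asymptotic normality and variance estimation for the same estimator, for any number and sizes of groups, when either model is correct. The analyst need not know which one. The variance estimator takes the covariances of exposures from the fitted assignment model and multiplies them by observed residuals. If the assignment model is right, this recovers the missing variance. If the outcome model is right, the products average to zero whatever covariances are used. The result covers every exposure mapping of finite range, latent heterogeneity in tie formation, ties that respond to treatment, and finitely many rounds of diffusion. Its bound on expected degrees cannot be relaxed (Proposition~\ref{sharp}).

The result also allows machine learning. A sparse network generally cannot be cut into independent folds, but we show that this is unnecessary: it is enough to hide the covariates and outcomes of the evaluation fold from the learner. For one sparse network we show in addition that the unit-level data are contiguous to an independent sample (Proposition~\ref{contig}), so the rate conditions can be checked with existing theory.

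Doubly robust inference is available for many small groups \citep{hudgens} and, conditionally on the realized ties, for one network \citep{ogburn,emm,liliu}. \citet{liwager} use random graphs to study randomized experiments. Our variance estimator builds on two familiar ideas: weighting pairs by joint exposure probabilities, which is used when the design is known \citep{ht,aronow,chang}, and adding the influence function of the first stage. \citet{liu} suggests the second for many groups, and suggests drawing on the fitted assignment model for one network. Central limit theorems for statistics of sparse random graphs appear in \citet{leungmoon} and \citet{sturm}. We use the cumulant method of \citet{janson88} and \citet{feray}, because it also controls the variance estimator.

On cross-fitting \citep{cher}, \citet{emm} and \citet{yu} restore independence by deleting neighbors of the evaluation fold from the training sample. \citet{balkus} argue for ordinary folds. Their theorem assumes a rate for the mean squared error and concerns the empirical process centered at its conditional mean given the training fold. That conditional mean is left to be controlled separately, whereas Lemma~\ref{cf} below bounds the whole term and needs no rate. The contiguity result is related to work on degrees in homogeneous random graphs \citep{mckay} and on contiguity between random graph models \citep{janson10}.

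Section~\ref{sec:ex} shows what can go wrong. Section~\ref{sec:setup} sets out the framework, Section~\ref{sec:inf} states the main result, Section~\ref{sec:ext} gives the extensions, and Section~\ref{sec:conc} concludes. Proofs are in the Appendix.

\section{A Motivating Example}\label{sec:ex}

Consider one village of $N$ residents, with independent and equally likely types $X_i=\pm1$. Fix $\nu\ge2$. Residents adopt a technology independently with probability $1/\nu$. Given the types, ties form independently of each other and of adoption, with probability
\begin{equation}\label{example}
p_{ij}=\frac{\nu}{N}\Big(1+\frac{X_iX_j}{2}\Big).
\end{equation}
A typical resident has $\nu$ friends, one of whom adopts. We compare non-adopters who have no adopting friend, whose outcome is $X_i$, with non-adopters who have one, whose outcome is $0$. The population effect is zero. The analyst knows the score, but omits $X_i$ from the outcome model and fits one mean for each exposure level.

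Proposition~\ref{sharp} shows that the AIPW estimator has asymptotic variance
\begin{equation}\label{exvar}
\frac{e\nu}{\nu-1}+\frac{\nu+3}{4}.
\end{equation}
The single-network variance estimator of \citet[Section~5.2]{liu}, which was designed for a correct outcome model, converges to the first term only. The second arises because one adopter changes the exposure of many residents, and homophily makes their residuals alike. At $\nu=15$, about the mean degree in Liu's application, a nominal 95\% interval has limiting coverage of 78\%. The coverage tends to zero as $\nu$ grows.

\section{Setup}\label{sec:setup}

\subsection{Notation and estimand}

The units are partitioned into $n$ \emph{cells}, within which dependence is unrestricted. A cell may be a person, a household or a small group. Cell $c$ has covariates $X_c$, which take values in a standard Borel space and include its size $N_c$. Let $\X=(X_1,\dots,X_n)$ and $N=\sum_cN_c$. We observe a binary treatment vector $\D$ and a binary network $\W$, whose ties may cross cells. Unit $i$ has exposure $T_i=e(i,\D,\W)$ for a known mapping $e$, and outcome $Y_i=Y_i(T_i)$. The leading example is
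\begin{equation}\label{count}
T_i=(D_i,Z_i),\qquad Z_i=\sum_jW_{ij}D_j .
\end{equation}
Limits are taken as $n\to\infty$. Distributions may change with $n$. Constants do not, and ``bounded'' means uniformly in $n$, in the indices and in the value of $\X$.

Fix two levels $t\neq t'$. We write $\alpha=(i,s)$ for a unit and a level $s\in\{t,t'\}$, and $\alpha\in c$ if $i$ belongs to cell $c$. Put
\[
I_\alpha=1\{T_i=s\},\qquad r_\alpha=Pr(T_i=s\mid\X),\qquad \mu_\alpha=\E[Y_i(s)\mid\X],
\]
and let $\varsigma_\alpha$ be $1$ if $s=t$ and $-1$ if $s=t'$. Thus $r_\alpha$ is Liu's marginal score. For an array $x$, let $\|x\|_n^2$ be $n^{-1}$ times the sum of its squared entries. The estimand is the population effect
\[
\tau=\frac{\E\big[\sum_i\{Y_i(t)-Y_i(t')\}\big]}{\E[N]} .
\]

\subsection{Treatment assignment and network formation}

\begin{assumption}[Sampling of cells]\label{a:cell}
The pairs $(X_c,\{Y_i(\cdot)\}_{i\in c})$ are independent across cells, and $1\le N_c\le\bar N$.
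\end{assumption}

We may therefore write the potential outcomes of cell $c$ as a function of $X_c$ and an independent error $\epsilon_c$. To describe assignment we use an unobserved \emph{meeting graph} $M$ on the cells, which records who had a chance to form a tie. Let $B_K(c)$ be the subgraph of $M$ induced by the cells within distance $K$ of $c$.

\begin{assumption}[Local assignment]\label{a:loc}
There are constants $\lambda\geq0$ and $K\ge1$ such that:
\begin{enumerate}[label=(\alph*)]
\item The edges of $M$ are independent, with nonrandom probabilities $q_{cd}$ satisfying $\sum_dq_{cd}\le\lambda$ for every $c$. Vertices and edges carry independent shocks $\xi_c$ and $\xi_{cd}$. The graph, the shocks and $(\X,\bm\epsilon)$ are mutually independent.
\item Units in different cells can be tied only if their cells are adjacent in $M$.
\item The treatments, ties and exposures of the units in cell $c$ are functions of $B_K(c)$ and of the covariates and shocks that it carries.
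\end{enumerate}
\end{assumption}

The functions in (c) are arbitrary measurable rules, defined for every graph. The assumption implies Liu's identifying condition, that potential outcomes are independent of $(\D,\W)$ given $\X$. It includes the following designs.

\paragraph{Many small groups.} Let the cells be groups and take $\lambda=0$. Any unconfounded assignment within groups is then allowed. This is the setting of Liu's Proposition~6.

\paragraph{Groups of any number and size.} Let the cells be single units, divided into $G\ge1$ groups of arbitrary sizes $N_g$. Take $q_{ij}=\min(1,\lambda/N_g)$ within group $g$ and $q_{ij}=0$ across groups. The shock $\xi_i$ generates a latent attribute $U_i$ and the treatment $D_i$. Two units who meet form a tie with a probability that is any function of $(X_i,U_i,D_i)$ and $(X_j,U_j,D_j)$. Treatments and ties may then be revised a fixed number of times in response to those of neighbors. The case $G=1$ includes Liu's sparse dyadic model.

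\begin{assumption}[Moments and overlap]\label{a:mom}
For $s\in\{t,t'\}$, $\E[Y_i(s)^4\mid\X]$ is bounded, and $r_\alpha\ge\underline\pi>0$.
\end{assumption}

For a graph $H$, let $|H|$ be one plus its number of edges. We call an array $(F_c)$ \emph{local} if there are constants $R$ and $\gamma$ such that $F_c$ is a function of $B_R(c)$ and of the covariates, shocks and errors that it carries, and
\[
\E[\,|F_c|^4\mid\X,M]\le\gamma^{|B_R(c)|}\quad\text{for all values of $\X$ and $M$.}
\]
Exposure indicators, their products with outcomes, and polynomials in degrees are all local.

\section{A Doubly Robust Approach to Inference}\label{sec:inf}

\subsection{The estimator and its nuisance models}

We use the AIPW estimator without change:
\begin{equation}\label{aipw}
\hat\tau=\frac1N\sum_\alpha(\hat a_\alpha+\varsigma_\alpha\hat m_\alpha),\qquad
\hat a_\alpha=\varsigma_\alpha\frac{I_\alpha(Y_i-\hat m_\alpha)}{\hat r_\alpha}.
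\end{equation}
The score $\hat r_\alpha=r_\alpha(\hat\theta)$ comes from a working model $\{P_\theta:\theta\in\Theta\subset\mathbb R^p\}$ for $(\D,\W)$ given $\X$. The estimates $\hat\theta$ and $\hat m_\alpha$ have limits $\theta^*$ and $m_\alpha$, in the sense given below. We call the assignment model \emph{correct} if $P_{\theta^*}$ is the true law, and the outcome model \emph{correct} if $m_\alpha=\mu_\alpha$ for all $\alpha$.

Write the estimating function for $\theta$ as $\Psi(\theta)=\sum_c\{u_c(\theta)-\E_\theta[u_c(\theta)\mid\X]\}$, where $u_c(\theta)$ is a known function of $(\X,\D,\W)$. The scores of a logit for adoption and of a dyadic logit for ties have this form. So do moment conditions on degrees, which can be used to fit latent heterogeneity. The working model determines
\begin{gather*}
\Gamma_{\alpha\alpha'}(\theta)=\frac{P_\theta(I_\alpha=I_{\alpha'}=1\mid\X)}{r_\alpha(\theta)r_{\alpha'}(\theta)}-1\quad\text{for $\alpha,\alpha'$ in different cells},\\
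\Xi_\alpha(\theta)=\cov_\theta\Big(\Psi(\theta),\frac{I_\alpha}{r_\alpha(\theta)}\,\Big|\,\X\Big),\qquad
\Omega(\theta)=\var_\theta(\Psi(\theta)\mid\X).
\end{gather*}
Like the score, these are integrals under a known law, and we treat them as computed exactly.

\begin{assumption}[Assignment model]\label{a:score}\hfill
\begin{enumerate}[label=(\alph*)]
\item Every $P_\theta$ satisfies Assumption~\ref{a:loc} with the same $q$ and $K$, and $r_\alpha(\theta)\ge\underline\pi$. The set $\Theta$ contains a ball of fixed radius around a nonrandom $\theta^*$, and $\hat\theta-\theta^*=O_p(n^{-1/2})$.
\item The array $u_c(\theta^*)$ is local under $P_{\theta^*}$, and $\nabla r_\alpha(\theta^*)$ is bounded. The functions $\nabla r_\alpha(\theta)$, $\Xi_\alpha(\theta)$, $\Omega(\theta)/n$ and $\sum_{\alpha'}|\Gamma_{\alpha\alpha'}(\theta)-\Gamma_{\alpha\alpha'}(\theta^*)|$ are continuous at $\theta^*$, uniformly in $n$, $\alpha$ and $\X$.
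\item The analyst has a matrix $\hat A=O_p(1)$. If only the assignment model is correct, then $\hat\theta-\theta^*=A\Psi(\theta^*)/n+o_p(n^{-1/2})$ and $\hat A-A\pto0$ for a bounded nonrandom $A$.
\end{enumerate}
\end{assumption}

Part (c) is the usual expansion of a root of $\Psi(\theta)=0$, with $\hat A$ the inverse of $-\nabla\Psi(\hat\theta)/n$. Appendix~\ref{app:smooth} derives the conditions in (b) from smoothness of the adoption and link probabilities.

\begin{assumption}[Outcome model]\label{a:out}
For $\alpha\in c$, the limit $m_\alpha$ is a bounded function of $X_c$, and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item (Parametric) We have $\hat m_\alpha=m_\alpha(\hat\beta)$ and $m_\alpha=m_\alpha(\beta^*)$, where $m_\alpha(\beta)$ is a function of $X_c$, $\beta^*$ is nonrandom and $\hat\beta-\beta^*=O_p(n^{-1/2})$. For a function $\bar m(X_c)\geq1$ with bounded second moment, $\nabla m_\alpha(\beta)/\bar m(X_c)$ is bounded and continuous at $\beta^*$, uniformly in $n$, $\alpha$ and $\X$. The analyst has vectors $\hat v_c$ with $\|\hat v\|_n=O_p(1)$. If only the outcome model is correct, then
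\[
\hat\beta-\beta^*=\frac1n\sum_cv_c+o_p(n^{-1/2}),\qquad \|\hat v-v\|_n\pto0,
\]
where $v_c$ is local, is a function of $(\X,\D,\W)$ and the outcomes in cell $c$, and has mean zero given $(\X,\D,\W)$.
\item (Cross-fitting) The $X_c$ are identically distributed, and $m_\alpha$ is the same function of $X_c$ in every cell, given the level and the position of the unit in its cell. The cells are divided into a fixed number of nonrandom folds. For each fold, a learner takes $(\D,\W)$ and the covariates and outcomes outside the fold, and returns a prediction function. Its values at the $X_c$ in the fold, truncated to a fixed interval, are the $\hat m_\alpha$. They satisfy $\|\hat m-m\|_n\pto0$.
\end{enumerate}
\end{assumption}

For least squares, $v_c$ is the sum over cell $c$ of regressors times errors, multiplied by the inverse of the expected Gram matrix. In (b) the folds may cut any number of ties, and no unit is discarded.

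\subsection{The variance estimator}

Two exposures may be impossible together, and then weighting by their joint probability fails. Such pairs need separate treatment. Call two cells \emph{close} if they are equal, or if $\Gamma_{\alpha\alpha'}(\theta)<-1/2$ for some $\alpha$ in one, some $\alpha'$ in the other, some $\theta\in\Theta$ and some value of $\X$. This relation is nonrandom and is determined by the working model.

\begin{lemma}[Close pairs are few]\label{close}
Under Assumption~\ref{a:score}(a), each cell is close to a bounded number of cells. In the design with groups of any number and size, there is a constant $N_0$ such that two distinct units can be close only if they belong to the same group and its size is at most $N_0$.
\end{lemma}

Let $\mathcal C$ be the set of ordered close pairs, or any larger nonrandom symmetric set in which each cell has a bounded number of partners. In the grouped design one can take the diagonal together with all pairs inside groups of size at most $N_0$. Define
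\begin{equation}\label{jac}
\hat J_\theta=-\frac1n\sum_\alpha\hat a_\alpha\frac{\nabla r_\alpha(\hat\theta)}{\hat r_\alpha},\qquad
\hat J_\beta=\frac1n\sum_\alpha\varsigma_\alpha\Big(1-\frac{I_\alpha}{\hat r_\alpha}\Big)\nabla m_\alpha(\hat\beta),
\end{equation}
\[
\hat g=\hat A'\hat J_\theta,\qquad
\hat\varphi_c=\sum_{\alpha\in c}(\hat a_\alpha+\varsigma_\alpha\hat m_\alpha)-N_c\hat\tau,\qquad
\hat\psi_c=\hat\varphi_c+\hat J_\beta'\hat v_c ,
\]
with $\hat\psi_c=\hat\varphi_c$ under cross-fitting. With $\Gamma$, $\Xi$ and $\Omega$ evaluated at $\hat\theta$, the variance estimator is
\begin{equation}\label{vhat}
n\hat\sigma^2=\sum_{(c,d)\in\mathcal C}\hat\psi_c\hat\psi_d
+\sum_{(c,d)\notin\mathcal C}\ \sum_{\alpha\in c,\,\alpha'\in d}\frac{\hat\Gamma_{\alpha\alpha'}}{1+\hat\Gamma_{\alpha\alpha'}}\hat a_\alpha\hat a_{\alpha'}
+2\hat g'\sum_\alpha\hat\Xi_\alpha\hat a_\alpha+\hat g'\hat\Omega\hat g .
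\end{equation}
The first term is a cluster-robust sum. The second runs over pairs whether or not they are tied, and it supplies the component that was missing in Section~\ref{sec:ex}. The last two account for the estimation of the score.

\subsection{Asymptotic normality and variance estimation}

Let $a_\alpha$, $\varphi_c$, $J_\theta$ and $J_\beta$ be the quantities above with all estimates replaced by their limits, and $\hat\tau$ by $\tau$. Put
\[
\psi_c=\varphi_c+\E[J_\beta]'v_c,\qquad g=A'\E[J_\theta],\qquad
L=\sum_c\psi_c+g'\Psi(\theta^*),\qquad\sigma_n^2=\frac{\var(L)}n .
\]
The term in $v_c$ is omitted if the score is correct, and the term in $g$ is omitted if the outcome model is correct. Finally, let $b_c=\sum_{\alpha\in c}\varsigma_\alpha\mu_\alpha-N_c\tau$.

\begin{proposition}[Doubly robust inference]\label{main}
Suppose Assumptions~\ref{a:cell}--\ref{a:mom} hold, $\liminf\sigma_n^2>0$, and one of the following is true.
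\begin{enumerate}[label=(\Alph*)]
\item Assumptions~\ref{a:score} and~\ref{a:out} hold and the assignment model is correct.
\item Assumptions~\ref{a:score} and~\ref{a:out}(a) hold and the outcome model is correct.
\item Assumption~\ref{a:out}(b) holds with $m=\mu$. The score estimate $\hat r_\alpha\in[\underline\pi,1]$ is any function of $(\X,\D,\W)$ and the outcomes outside the fold of $\alpha$, with
\[
\|\hat r-r\|_n\pto0,\qquad\|\hat r-r\|_n\,\|\hat m-\mu\|_n=o_p(n^{-1/2}).
\]
In this case take $\mathcal C$ to be the diagonal and $n\hat\sigma^2=\sum_c\hat\varphi_c^2$.
\end{enumerate}
Then $\sigma_n$ is bounded,
\begin{equation}\label{result}
\frac{N(\hat\tau-\tau)}{\sqrt n\,\sigma_n}\dto\mathcal N(0,1),\qquad\text{and}\qquad
\hat\sigma^2=\sigma_n^2+\frac1n\sum_{(c,d)\in\mathcal C}\E[b_c]\,\E[b_d]+o_p(1).
\end{equation}
If the cells in Assumption~\ref{a:cell} are identically distributed, then $\E[b_c]=0$. Hence $\hat\sigma^2-\sigma_n^2\pto0$, and the interval $\hat\tau\pm1.96\sqrt n\,\hat\sigma/N$ has limiting coverage 95\%.
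\end{proposition}

The number of groups, their sizes and the realized degrees appear nowhere in the conditions. The identical distribution in the last statement concerns covariates and potential outcomes only. Meeting probabilities and assignment rules may differ from cell to cell.

\begin{remark}[Many small groups]
If $\lambda=0$, then $\Gamma=0$ and we may take $\mathcal C$ diagonal. If both models are correct, we may also take $u_c=0$ and $\hat v_c=0$, and (\ref{vhat}) becomes the cluster-robust estimator. Proposition~\ref{main} then gives the normal limit and the variance estimator of \citet[Proposition~6]{liu}, for both parametric and cross-fitted nuisances. The one difference is that we truncate cross-fitted predictions, which cannot increase their error if the interval contains $\mu_\alpha$.
\end{remark}

\begin{remark}[Heterogeneous cells]\label{rem:het}
If $\mathcal C$ is an equivalence relation, as it can be in both grouped designs, the extra term in (\ref{result}) is a sum of squares. The interval is then conservative without identical distributions. For general $\mathcal C$, a conservative interval is obtained by replacing the first term of (\ref{vhat}) with $\sum_{(c,d)\in\mathcal C}\hat\psi_c^2$ (Appendix~\ref{app:main}, Step~4).
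\end{remark}

\begin{remark}[Contextual effects and dependent outcomes]
Constants are independent, so Proposition~\ref{main} with parametric nuisances can be applied conditionally on $\X$, provided its assumptions hold conditionally. The meeting probabilities, the assignment rules and the outcome means may then depend on everyone's covariates, and $\tau$ becomes Liu's realized-sample effect. In case (A) one can also condition on bounded potential outcomes. This gives inference on $N^{-1}\sum_i\{Y_i(t)-Y_i(t')\}$ under arbitrary dependence among outcomes. Remark~\ref{rem:het} applies to both. Some independence is unavoidable for the population effect, since one network cannot separate $\tau$ from a shock added to every $Y_i(t)$.
\end{remark}

\section{Extensions}\label{sec:ext}

\subsection{The bound on expected degrees}

For direct effects in Liu's basic model, bounded expected degrees already follow from overlap. Take the mapping (\ref{count}), with treatments and ties all independent given $\X$, and suppose that $r_\alpha\ge\underline\pi$ at a level $(1,z)$. Every adoption probability is then at least $\underline\pi$. Let $\bar Z_i=\E[Z_i\mid\X]$, so that $\var(Z_i\mid\X)\le\bar Z_i$. If $\bar Z_i>2z$, Chebyshev's inequality gives $\underline\pi\le4/\bar Z_i$. Every expected degree is therefore at most $\max(2z,4/\underline\pi)/\underline\pi$, and Assumption~\ref{a:loc} holds conditionally on $\X$ with $M=\W$.

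When adoption is rare, overlap at the levels $(0,z)$ is compatible with growing degrees. The root-$N$ rate can then fail, however slowly they grow.

\begin{proposition}[Sharpness of the degree condition]\label{sharp}
In the example of Section~\ref{sec:ex}, Assumption~\ref{a:mom} holds uniformly over $\nu\ge2$ and $N\ge3\nu$.
\begin{enumerate}[label=(\alph*)]
\item For fixed $\nu$, $\sqrt N(\hat\tau-\tau)$ is asymptotically normal with variance (\ref{exvar}), while Liu's single-network variance estimator converges in probability to $e\nu/(\nu-1)$.
\item For every sequence $\lambda_N\to\infty$ there is a sequence $\nu_N$ for which expected degrees are eventually at most $\lambda_N$ and $\sqrt N|\hat\tau-\tau|\pto\infty$.
\end{enumerate}
\end{proposition}

\subsection{Learning on a single large network}

Case (C) asks for convergence rates, and most known rates assume independent observations. On one sparse network they need not be proved again. Let the $(X_i,U_i,D_i,Y_i(\cdot))$ be independent draws from a fixed law, with $Pr(D_i=1)>0$ and with $Y_i(\cdot)$ independent of $(U_i,D_i)$ given $X_i$. Write $V_i=(X_i,U_i,D_i)$. Given these draws, let undirected ties form independently with probabilities
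\[
p_{ij}=h_N(V_i,V_j)/N,\qquad 0<\underline h\le h_N\le\bar h ,
\]
where $h_N$ is symmetric and measurable, and use the mapping (\ref{count}). Let $P_N$ be the law of $(V_i,Y_i(\cdot),Z_i)_{i\le N}$. Let $Q_N$ be the law under which these triples are independent and $Z_i$, given $(V_i,Y_i(\cdot))$, is Poisson with mean $\Lambda(V_i)$, where $\Lambda(v)=\E[h_N(v,V_1)D_1]$.

\begin{proposition}[Transfer from independent samples]\label{contig}\hfill
\begin{enumerate}[label=(\alph*)]
\item For any events $E_N$, $Q_N(E_N)\to0$ implies $P_N(E_N)\to0$.
\item Suppose Assumption~\ref{a:mom} holds. Let $\hat r\in[\underline\pi,1]$ and a truncated $\hat m$ be computed from $(X_i,T_i,Y_i)_{i\le N}$ by cross-fitting. If the convergence conditions of case (C) hold under $Q_N$, with the score $r^Q_\alpha=Q_N(T_i=s\mid X_i)$, then they hold on the network, with the score $r_\alpha$.
\end{enumerate}
\end{proposition}

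In this setting, then, one can run double machine learning for a multi-valued treatment as if the units were independent, and report the usual standard errors. No model of tie formation has to be fitted, and the latent attributes need not be estimated.

\section{Conclusion}\label{sec:conc}

The AIPW estimator with a marginal score supports valid inference from one network, from many, or from any mixture of sizes, when either of its two models is correct. The variation across unobserved networks can be estimated from one observed network by combining the assignment model with the residuals.

Several cases lie outside these results. Latent attributes may drive ties and adoption, but they may not also affect outcomes. Diffusion has finite range, which excludes equilibrium models such as the autologistic one. When degrees grow, Proposition~\ref{sharp} shows that the rate changes, and we have not derived the limit in that regime. The results are asymptotic, and we have not studied their accuracy in finite samples.

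\begin{thebibliography}{99}\small
\bibitem[Aronow and Samii(2017)]{aronow} Aronow, P. M. and C. Samii (2017). Estimating average causal effects under general interference, with application to a social network experiment. \emph{Annals of Applied Statistics} 11, 1912--1947.
\bibitem[Balkus et~al.(2026)]{balkus} Balkus, S. V., H. Laith, and N. S. Hejazi (2026). On the use of cross-fitting in causal machine learning with correlated units. arXiv:2601.10899.
\bibitem[Boucheron et~al.(2013)]{blm} Boucheron, S., G. Lugosi, and P. Massart (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem[Chang(2023)]{chang} Chang, H. (2023). Design-based estimation theory for complex experiments. arXiv:2311.06891.
\bibitem[Chernozhukov et~al.(2018)]{cher} Chernozhukov, V., et al. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal} 21, C1--C68.
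\bibitem[Emmenegger et~al.(2025)]{emm} Emmenegger, C., M.-L. Spohn, T. Elmer, and P. B\"uhlmann (2025). Treatment effect estimation with observational network data using machine learning. \emph{Journal of Causal Inference} 13.
\bibitem[F\'eray(2018)]{feray} F\'eray, V. (2018). Weighted dependency graphs. \emph{Electronic Journal of Probability} 23.
\bibitem[Horvitz and Thompson(1952)]{ht} Horvitz, D. G. and D. J. Thompson (1952). A generalization of sampling without replacement from a finite universe. \emph{Journal of the American Statistical Association} 47, 663--685.
\bibitem[Janson(1988)]{janson88} Janson, S. (1988). Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. \emph{Annals of Probability} 16, 305--312.
\bibitem[Janson(2010)]{janson10} Janson, S. (2010). Asymptotic equivalence and contiguity of some random graphs. \emph{Random Structures \& Algorithms} 36, 26--45.
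\bibitem[Leung and Moon(2019)]{leungmoon} Leung, M. P. and H. R. Moon (2019). Normal approximation in large network models. arXiv:1904.11060.
\bibitem[Li and Liu(2026)]{liliu} Li, L. and W. Liu (2026). Localized doubly robust estimation and inference for longitudinal causal effects under network interference. arXiv:2612.07015.
\bibitem[Li and Wager(2022)]{liwager} Li, S. and S. Wager (2022). Random graph asymptotics for treatment effect estimation under network interference. \emph{Annals of Statistics} 50, 2334--2358.
\bibitem[Liu(2026)]{liu} Liu, Licheng (2026). Identification and estimation of treatment effects from network data with confounded social links. arXiv:2610.14527.
\bibitem[Liu et~al.(2019)]{hudgens} Liu, Lan, M. G. Hudgens, B. Saul, J. D. Clemens, M. Ali, and M. E. Emch (2019). Doubly robust estimation in observational studies with partial interference. \emph{Stat} 8, e214.
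\bibitem[McKay and Wormald(1997)]{mckay} McKay, B. D. and N. C. Wormald (1997). The degree sequence of a random graph. I. The models. \emph{Random Structures \& Algorithms} 11, 97--117.
\bibitem[Ogburn et~al.(2024)]{ogburn} Ogburn, E. L., O. Sofrygin, I. D\'iaz, and M. J. van der Laan (2024). Causal inference for social network data. \emph{Journal of the American Statistical Association} 119, 597--611.
\bibitem[Sturm and Wemheuer(2024)]{sturm} Sturm, A. and M. Wemheuer (2024). A central limit theorem for functions on weighted sparse inhomogeneous random graphs. arXiv:2404.12740.
\bibitem[Yu et~al.(2026)]{yu} Yu, H., A. Zhao, and H. Liu (2026). Unbiased treatment effect estimation under network interference via neighborhood-excluded cross-fitting. arXiv:2609.23284.
\end{thebibliography}

\appendix
\section{Proofs}

We pad each cell to $\bar N$ units. For an added unit we set $I_\alpha=r_\alpha=\hat r_\alpha=1$, and we set outcomes and predictions to zero. This changes none of the estimators. The letter $C$ denotes a constant that may change from line to line. We use the Efron--Stein inequality \citep[Theorem~3.1]{blm}: a function $f$ of independent variables satisfies $\var(f)\le\frac12\sum_k\E[(f-f^{(k)})^2]$, where $f^{(k)}$ is obtained by redrawing the $k$th variable.

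\subsection{Local arrays}\label{app:local}

Let $\mathcal H_R(c)$ be the set of connected graphs on subsets of the cells that contain $c$ and have every vertex within distance $R$ of $c$. Write $q(H)=\prod_{e\in H}q_e$, the product being over edges, and let $M_H$ be the indicator that all edges of $H$ are in $M$. A connected graph $H$ has at most $|H|$ vertices.

\begin{lemma}[Sums over graphs]\label{graphs}
For fixed $\gamma\ge1$ and $R$, the sum $\sum_{H\in\mathcal H_R(c)}\gamma^{|H|}q(H)$ is bounded.
\end{lemma}

\begin{proof}
Each $H$ has a spanning tree $T$ rooted at $c$ of height at most $R$. Given $T$, summing over the other edges among its $|T|$ vertices contributes a factor of at most $\prod_e(1+\gamma q_e)\le\exp(\gamma\lambda|T|/2)$. Put $\gamma_1=\gamma e^{\gamma\lambda/2}$, and let $x_R$ be the maximum over roots of $\sum_T\gamma_1^{|T|-1}q(T)$. The sum in the lemma is at most $\gamma_1x_R$. Now $x_0=1$, and splitting a tree at the children of its root gives
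\[
x_R\le\max_c\prod_d(1+\gamma_1q_{cd}x_{R-1})\le\exp(\gamma_1\lambda x_{R-1}).\qedhere
\]
\end{proof}

In particular $\E[\gamma^{|B_R(c)|}]$ is bounded, since $Pr(B_R(c)=H)\le q(H)$. Define
\[
\rho_{cd}=\sum_{H\in\mathcal H_R(c):\,d\in H}\gamma^{|H|}q(H),
\]
where we allow the constants $\gamma$ and $R$ to increase from line to line. The matrix $\rho$ has bounded row sums by Lemma~\ref{graphs}. It has bounded column sums as well, because each graph in the sum belongs to $\mathcal H_{2R}(d)$ and has at most $|H|$ possible roots.

\begin{lemma}[Local arrays]\label{local}
Under Assumptions~\ref{a:cell} and~\ref{a:loc}, let $F^1,F^2,\dots$ be a fixed number of real local arrays, not necessarily distinct.
\begin{enumerate}[label=(\alph*)]
\item We have $|\cov(F^1_c,F^2_d\mid\X)|\le\rho_{cd}$. For $k\le4$, and for every fixed $k$ if the arrays are bounded, the joint cumulants satisfy
$\sum_{c_2,\dots,c_k}|\cum(F^1_{c_1},\dots,F^k_{c_k}\mid\X)|\le C$.
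\item Changing $X_k$ changes $\E[F^1_c\mid\X]$ by at most $\rho_{ck}$. The absolute changes in $\cov(F^1_c,F^2_d\mid\X)$, summed over $c$ and $d$, are at most $C$.
\item Let $S=\sum_{j,c}w^j_c(F^j_c-\E[F^j_c\mid\X])$, where the $w^j_c$ are bounded functions of $\X$, and let $s_n^2=\var(S\mid\X)/n$. For each real $x$,
$\E[e^{\mathrm ixS/\sqrt n}\mid\X]-e^{-x^2s_n^2/2}\to0$ uniformly in $\X$. If changing $X_k$ changes $w^j_c$ by at most $\rho_{ck}$, then $\var(s_n^2)\le C/n$.
\item Stack the arrays in a vector $F$. If $Q$ is a symmetric matrix that depends only on $\X$ and has bounded absolute row sums, then $\var(F'QF\mid\X)\le Cn$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set of edges $H$, let $F_c(H)$ be the value of $F_c$ when $M$ is replaced by $H$ and all other variables are kept. M\"obius inversion gives
\begin{equation}\label{mob}
F_c=\sum_H\tilde F_c(H)M_H,\qquad \tilde F_c(H)=\sum_{H'\subseteq H}(-1)^{|H|-|H'|}F_c(H').
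\end{equation}
Suppose an edge of $H$ has an endpoint at distance more than $R$ from $c$ in $H$. In every $H'\subseteq H$, deleting that edge leaves the ball of radius $R$ unchanged. The terms then cancel in pairs and $\tilde F_c(H)=0$. So the sum runs over $H\in\mathcal H_R(c)$, with the empty set read as the single vertex $c$. The coefficient $\tilde F_c(H)$ is independent of $M$ and depends only on the variables carried by $H$. Its conditional $L^4$ norm is at most $(2\gamma)^{|H|}$. For a bounded array, $|\tilde F_c(H)|\le C2^{|H|}$.

(a) Insert (\ref{mob}) in each argument of the cumulant. Consider the term given by $H_1,\dots,H_k$, and let $H$ be their union. If $H$ is disconnected, the arguments split into two groups that are independent given $\X$, and the term vanishes. Otherwise $H\in\mathcal H_{2kR}(c_1)$. A cumulant is a fixed linear combination of products of moments, and in each product every edge of $H$ contributes its probability at least once. By H\"older's inequality the term is at most $C(2\gamma)^{k|H|}q(H)$. A given $H$ arises from at most $4^{k|H|}$ choices of roots and subgraphs. Lemma~\ref{graphs} gives the bound on the sum, and keeping both roots fixed gives the covariance bound.

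(b) In the expansions of the mean and the covariance, a term depends on $X_k$ only if $k$ is a vertex of its graph $H$. For the mean this gives $\rho_{ck}$. For the covariances it forces $H\in\mathcal H_{4R}(k)$, and the count in (a) applies.

(c) For bounded arrays, (a) shows that the $k$th conditional cumulant of $S/\sqrt n$ is $O(n^{1-k/2})$. Along any sequence of values of $\X$, and any subsequence on which $s_n^2$ converges, the method of moments gives a normal limit. This proves the first claim for bounded arrays. In general, truncate the arrays at $\pm B$. The remainders have second moments at most $\gamma^{|B_R(c)|}/B^2$ given $(\X,M)$. The covariance bound in (a) uses only second moments, so the remainders contribute conditional variance at most $C/B^2$ to $S/\sqrt n$. Let $n\to\infty$ and then $B\to\infty$. For the second claim, (a) and (b) show that changing one $X_k$ changes $ns_n^2$ by at most $C$. Apply Efron--Stein.

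(d) Let $\bar F=\E[F\mid\X]$, $F^\circ=F-\bar F$ and $\Sigma=\var(F\mid\X)$. The entries of $Q\bar F$ are bounded, so $\bar F'QF^\circ$ has conditional variance at most $Cn$. The conditional variance of $F^{\circ\prime}QF^\circ$ is $2\operatorname{tr}(Q\Sigma Q\Sigma)$ plus a sum of fourth cumulants with bounded coefficients. Both are at most $Cn$ by (a).
\end{proof}

\subsection{Proof of Lemma~\ref{close} (close pairs)}

Lemma~\ref{local}(a), applied under $P_\theta$, gives $|\Gamma_{\alpha\alpha'}(\theta)|\le\rho_{cd}/\underline\pi^2$ for $\alpha\in c$ and $\alpha'\in d$, uniformly in $\theta$ and $\X$. Close cells therefore have $\rho_{cd}\ge\underline\pi^2/2$, and the row sums of $\rho$ are bounded. In the grouped design, $\rho_{ij}=0$ across groups. Within group $g$, $\rho_{ij}$ is the same for all $j\ne i$, so it is at most $C/(N_g-1)$. \hfill$\square$

\subsection{Cross-fitting with dependent folds}

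The learner may know the exposures of all evaluation cells. It can use them only through a single function of covariates that it has not seen. The proof shows that this is too little to bias the estimator.

\begin{lemma}[Ordinary cross-fitting]\label{cf}
Under Assumptions~\ref{a:cell}--\ref{a:mom} and~\ref{a:out}(b),
\[
\sum_\alpha\varsigma_\alpha(\hat m_\alpha-m_\alpha)\Big(1-\frac{I_\alpha}{r_\alpha}\Big)=o_p(\sqrt n).
\]
\end{lemma}

\begin{proof}
It suffices to treat one fold $\mathcal F$, one level and one position in the cell, so we index by $c\in\mathcal F$ in place of $\alpha$. Let $P$ be the law of $X_c$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_P$ refer to $L^2(P)$. Let $w$ be any bounded function computed from the learner's input, and put $\omega_n=n^{-1}\sum_{c\in\mathcal F}\E[w(X_c)^2]$. Take either $f_c=1-I_c/r_c$ and $\bar f=0$, or $f_c=\bar f=1$. We claim that
\begin{equation}\label{claim}
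\sum_{c\in\mathcal F}w(X_c)f_c=|\mathcal F|\,\bar f\int w\,dP+O_p(|\mathcal F|^{1/2})\|w\|_P+O_p(\sqrt n\,\omega_n^{1/4}).
\end{equation}

\paragraph{Step 1: what the assignment reveals about $X_c$.} Hold fixed $M$, all shocks and errors, and all covariates other than $X_c$. Call two values of $X_c$ equivalent if they produce the same cell size and the same $(\D,\W)$. Only the treatments and ties of cells within distance $K$ of $c$ can respond to $X_c$. These are binary, and by Assumption~\ref{a:loc}(b) there are at most $C|B_{K+1}(c)|$ of them. So, with $R=2K+1$, there are at most $\gamma^{|B_R(c)|}$ classes, and they are determined by $B_R(c)$ and the variables it carries.

Let $\Pi_c$ be the class that contains $X_c$. Let $\mathcal G_c$ be the $\sigma$-field generated by $\Pi_c$ and the variables held fixed. The function $w$ and all exposures are $\mathcal G_c$-measurable. Given $\mathcal G_c$, the covariate $X_c$ has density $\ell_c(x)=1\{x\in\Pi_c\}/P(\Pi_c)$ with respect to $P$. The mean of $\|\ell_c\|_P^2=1/P(\Pi_c)$ over $X_c$ is at most the number of classes. Hence, for every value of $M$,
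\begin{equation}\label{dens}
\E[\|\ell_c\|_P^2\mid M]\le\gamma^{|B_R(c)|}.
\end{equation}
Let $f_c(x)$ be $f_c$ with $x$ in place of $X_c$ in the score, and put $\zeta_c(x)=\ell_c(x)f_c(x)$. Then
\[
w(X_c)f_c=\langle w,\zeta_c\rangle+\eta_c,\qquad\E[\eta_c\mid\mathcal G_c]=0 .
\]
Applying this to nonrandom $w$, and using $\E[f_c\mid\X]=\bar f$, shows that $\E[\zeta_c]$ is the constant function $\bar f$.

\paragraph{Step 2: the sum of the $\zeta_c$.} Given $\X$, the function $\zeta_c$ depends only on $B_R(c)$ and its shocks. Expand it as in (\ref{mob}). By (\ref{dens}), $\E\|\tilde\zeta_c(H)\|_P^2\le\gamma^{|H|}$ for a larger $\gamma$. Terms with vertex-disjoint graphs are independent given $\X$. The argument for Lemma~\ref{local}(a), with the Cauchy--Schwarz inequality applied also over $\X$, gives
\[
\E\Big\|\sum_{c\in\mathcal F}(\zeta_c-\E[\zeta_c\mid\X])\Big\|_P^2\le\sum_{c,d\in\mathcal F}\rho_{cd}\le C|\mathcal F| .
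\]
Now redraw $X_k$ in $\E[\zeta_c\mid\X]=\sum_Hq(H)\E[\tilde\zeta_c(H)\mid\X]$. The terms with $k\in H$ change by at most $\rho_{ck}$ in total, in root mean square norm. The others change only through the score, which moves by at most $\rho_{ck}$ uniformly in $x$, by Lemma~\ref{local}(b). By (\ref{dens}) and Lemma~\ref{graphs}, their total change is at most $C\rho_{ck}$. Efron--Stein, applied to each coordinate in an orthonormal basis, bounds the variance of $\sum_{c\in\mathcal F}\E[\zeta_c\mid\X]$ by $C\sum_k(\sum_{c\in\mathcal F}\rho_{ck})^2\le C|\mathcal F|$. Thus $\E\|\sum_{c\in\mathcal F}(\zeta_c-\bar f)\|_P^2\le C|\mathcal F|$. By Cauchy--Schwarz, $\sum_c\langle w,\zeta_c\rangle$ gives the first two terms in (\ref{claim}).

\paragraph{Step 3: the sum of the $\eta_c$.} Put $\bar w_c=|w(X_c)|+\langle|w|,\ell_c\rangle$. Then $|\eta_c|\le C\bar w_c\le C$ and $\sum_{c\in\mathcal F}\E[\bar w_c^2]\le4n\omega_n$. Suppose $c$ and $d$ are more than $R$ apart in $M$, an event in $\mathcal G_c$. As $X_c$ ranges over its class, $w$, $X_d$, $I_d$ and $\ell_d$ stay fixed, and the score of $d$ moves by at most $\rho_{dc}$. On this event, therefore, $|\eta_d-\E[\eta_d\mid\mathcal G_c]|\le C\rho_{dc}\bar w_d$. Since $\E[\eta_c\mid\mathcal G_c]=0$, these pairs contribute to $\E[(\sum_c\eta_c)^2]$ at most
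\[
C\sum_{c,d\in\mathcal F}\rho_{dc}\E[\bar w_c\bar w_d]\le Cn\omega_n .
\]
The pairs within distance $R$ contribute at most
\[
C\sum_{c\in\mathcal F}\E[\,|B_R(c)|\,\bar w_c^2]\le C\sum_{c\in\mathcal F}\E[\bar w_c^2]^{1/2}\le Cn\omega_n^{1/2},
\]
by Cauchy--Schwarz and the boundedness of $\bar w_c$. This proves (\ref{claim}).

\paragraph{Step 4: conclusion.} Let $w=\hat m-m$. By bounded convergence, $\omega_n\to0$. Apply (\ref{claim}) to $w^2$ with $f_c=1$ to obtain $|\mathcal F|\,\|w\|_P^2=\sum_{c\in\mathcal F}w(X_c)^2+O_p(\sqrt n)=o_p(n)$. Then apply it to $w$ with $f_c=1-I_c/r_c$.
\end{proof}

\subsection{Proof of Proposition~\ref{main} (doubly robust inference)}\label{app:main}

Write $r^*_\alpha=r_\alpha(\theta^*)$ in cases (A) and (B), and $r^*_\alpha=r_\alpha$ in case (C). Let $\delta_\alpha=\varsigma_\alpha(\mu_\alpha-m_\alpha)$. In every case, $r^*=r$ or $\delta=0$. The variable $a_\alpha$ is a local variable times the weight $1/r^*_\alpha$. By Lemma~\ref{local}(b), changing $X_k$ changes $r_\alpha$, $r_\alpha(\theta)$ and their reciprocals by at most $\rho_{ck}$ for $\alpha\in c$.

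\paragraph{Step 1: the derivatives.} Where $J_\theta$ and $J_\beta$ are defined, their conditional variances given $\X$ are $O_p(1/n)$ by Lemma~\ref{local}(a). Their conditional means are
\[
\E[J_\theta\mid\X]=-\frac1n\sum_\alpha\frac{\delta_\alpha r_\alpha\nabla r_\alpha(\theta^*)}{r_\alpha^{*2}},\qquad
\E[J_\beta\mid\X]=\frac1n\sum_\alpha\varsigma_\alpha\Big(1-\frac{r_\alpha}{r^*_\alpha}\Big)\nabla m_\alpha(\beta^*).
\]
The first is zero if the outcome model is correct, and the second is zero if the assignment model is correct. Redrawing one $X_k$ changes the second by $O(1/n)$ in $L^2$, so its variance is $O(1/n)$. In the first, replace $\nabla r_\alpha(\theta^*)$ by difference quotients with a small step $h$. The error tends to zero with $h$, uniformly, and the modified average has variance at most $C/(nh^2)$ by Efron--Stein. Hence $J_\theta-\E[J_\theta]\pto0$ and $J_\beta-\E[J_\beta]\pto0$. Both expectations are bounded.

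\paragraph{Step 2: linearization.} We have the identity $N(\hat\tau-\tau)=\sum_c\varphi_c+\mathcal R_1+\mathcal R_2-\mathcal R_3$, where
\begin{gather*}
\mathcal R_1=\sum_\alpha\varsigma_\alpha I_\alpha(Y_i-m_\alpha)\Big(\frac1{\hat r_\alpha}-\frac1{r^*_\alpha}\Big),\qquad
\mathcal R_2=\sum_\alpha\varsigma_\alpha(\hat m_\alpha-m_\alpha)\Big(1-\frac{I_\alpha}{r^*_\alpha}\Big),\\
\mathcal R_3=\sum_\alpha\varsigma_\alpha I_\alpha(\hat m_\alpha-m_\alpha)\Big(\frac1{\hat r_\alpha}-\frac1{r^*_\alpha}\Big).
\end{gather*}
In all cases, $|\mathcal R_3|\le Cn\|\hat m-m\|_n\|\hat r-r^*\|_n=o_p(\sqrt n)$.

In cases (A) and (B), a Taylor expansion and Step~1 give $\mathcal R_1=n\E[J_\theta]'(\hat\theta-\theta^*)+o_p(\sqrt n)$. This is $o_p(\sqrt n)$ if the outcome model is correct, and $g'\Psi(\theta^*)+o_p(\sqrt n)$ otherwise. In case (C), fix a fold and condition on $(\X,\D,\W)$ and the outcomes outside it. Its contribution to $\mathcal R_1$ is then a sum of terms that have mean zero and are independent across cells. The conditional variance is at most $Cn\|\hat r-r\|_n^2=o_p(n)$, so $\mathcal R_1=o_p(\sqrt n)$.

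With a parametric outcome model, $\mathcal R_2=n\E[J_\beta]'(\hat\beta-\beta^*)+o_p(\sqrt n)$. This is $o_p(\sqrt n)$ if the assignment model is correct, and $\sum_c\E[J_\beta]'v_c+o_p(\sqrt n)$ otherwise. With cross-fitting we have $r^*=r$, and Lemma~\ref{cf} gives $\mathcal R_2=o_p(\sqrt n)$. Therefore $N(\hat\tau-\tau)=L+o_p(\sqrt n)$.

\paragraph{Step 3: the normal limit.} We have $\E[a_\alpha\mid\X]=\delta_\alpha r_\alpha/r^*_\alpha=\delta_\alpha$. Thus $\E[\psi_c\mid\X]=b_c$ and $\E[L\mid\X]=\sum_cb_c$. The $b_c$ are bounded and independent, and their means sum to zero by the definition of $\tau$. In particular, each mean is zero if the cells are identically distributed.

Lemma~\ref{local}(c) applies to $S=L-\sum_cb_c$. It shows that $s_n^2=\var(L\mid\X)/n$, which is bounded, equals $\E[s_n^2]+o_p(1)$. By conditioning on $\X$ and then using the central limit theorem for the $b_c$,
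\[
\E[e^{\mathrm ixL/\sqrt n}]=e^{-x^2\E[s_n^2]/2}\,\E[e^{\mathrm ix\sum_cb_c/\sqrt n}]+o(1)=e^{-x^2\sigma_n^2/2}+o(1),
\]
where
\begin{equation}\label{total}
\sigma_n^2=\E[s_n^2]+\frac1n\sum_c\var(b_c).
\end{equation}
Passing to subsequences on which $\sigma_n$ converges gives the first statement in (\ref{result}).

\paragraph{Step 4: the variance estimator.} We first remove the hats. By Cauchy--Schwarz, the fourth-moment bound and $|\hat r_\alpha-r^*_\alpha|\le1$,
\[
\|\hat a-a\|_n^2\le O_p(1)\|\hat r-r^*\|_n+C\|\hat m-m\|_n^2\pto0 .
\]
Hence $\|\hat\varphi-\varphi\|_n\pto0$. The continuity conditions and Step~1 give $\hat J_\theta-\E[J_\theta]\pto0$ and $\hat J_\beta-\E[J_\beta]\pto0$. It follows that $\hat g-g\pto0$ and $\|\hat\psi-\psi\|_n\pto0$, because whenever $\hat A$ or $\hat v$ is not assumed to converge, it is $O_p(1)$ and its coefficient tends to zero.

The indicator matrix of $\mathcal C$ has bounded row sums. Outside $\mathcal C$ we have $\Gamma\ge-1/2$, and on this range $\Gamma/(1+\Gamma)$ is Lipschitz. The matrix with these entries at $\theta^*$ therefore has bounded absolute row sums, by the proof of Lemma~\ref{close}. By Assumption~\ref{a:score}(b), replacing $\theta^*$ with $\hat\theta$ changes it by $o_p(1)$ in row-sum norm, and so in operator norm. Lemma~\ref{local}(a) also shows that $\Xi_\alpha(\theta^*)$ and $\Omega(\theta^*)/n$ are bounded. Consequently $\hat\sigma^2=\tilde\sigma^2+o_p(1)$, where $\tilde\sigma^2$ is the same expression with all hats removed. By Lemma~\ref{local}(a) and (d), $\tilde\sigma^2=\E[\tilde\sigma^2\mid\X]+O_p(n^{-1/2})$.

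We next show that
\begin{equation}\label{unbiased}
n\E[\tilde\sigma^2\mid\X]=\var(L\mid\X)+\sum_{(c,d)\in\mathcal C}b_cb_d .
\end{equation}
The first term of (\ref{vhat}) contributes $\sum_{\mathcal C}\{\cov(\psi_c,\psi_d\mid\X)+b_cb_d\}$. So the other three must contribute the rest of $\var(L\mid\X)$.

In case (A), $\psi_c=\varphi_c$. Given $\X$, potential outcomes are independent across cells and independent of the assignment. For $\alpha$ and $\alpha'$ in different cells, this gives $\E[a_\alpha a_{\alpha'}\mid\X]=(1+\Gamma_{\alpha\alpha'})\delta_\alpha\delta_{\alpha'}$, and so
\[
\E\Big[\frac{\Gamma_{\alpha\alpha'}}{1+\Gamma_{\alpha\alpha'}}a_\alpha a_{\alpha'}\,\Big|\,\X\Big]=\Gamma_{\alpha\alpha'}\delta_\alpha\delta_{\alpha'}=\cov(a_\alpha,a_{\alpha'}\mid\X)
\]
outside $\mathcal C$. In the same way, $\cov(\Psi,a_\alpha\mid\X)=\Xi_\alpha\delta_\alpha=\E[\Xi_\alpha a_\alpha\mid\X]$, and $\var(\Psi\mid\X)=\Omega$. This proves (\ref{unbiased}).

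In cases (B) and (C), $g=0$. Given $(\X,\D,\W)$, the variables $a_\alpha$ and $\psi_c-b_c$ have mean zero and are independent across cells. The second term of (\ref{vhat}) thus has conditional mean zero, whatever the values of $\Gamma$, and $\cov(\psi_c,\psi_d\mid\X)=0$ for $c\ne d$. Again (\ref{unbiased}) holds.

Changing one $b_c$ changes $\sum_{\mathcal C}b_cb_d$ by at most $C$. By Efron--Stein,
\[
\sum_{(c,d)\in\mathcal C}b_cb_d=\sum_c\var(b_c)+\sum_{(c,d)\in\mathcal C}\E[b_c]\E[b_d]+O_p(\sqrt n).
\]
Together with (\ref{total}), (\ref{unbiased}) and $s_n^2=\E[s_n^2]+o_p(1)$, this gives the second statement in (\ref{result}).

For the variant in Remark~\ref{rem:het}, the same approximations apply. Its first term has conditional mean
\[
\sum_{(c,d)\in\mathcal C}\{\var(\psi_c\mid\X)+b_c^2\}\ge\sum_{(c,d)\in\mathcal C}\cov(\psi_c,\psi_d\mid\X)+\sum_cb_c^2 ,
\]
so the resulting estimator is at least $\sigma_n^2+o_p(1)$. \hfill$\square$

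\subsection{Primitive conditions for Assumption~\ref{a:score}(b)}\label{app:smooth}

Suppose that $\theta$ enters the working model only through the law of some marks. Each vertex has a mark with a density given $X_c$. Given the vertex marks, each edge has an independent mark whose density depends on the covariates and marks of its endpoints. In a dyadic model, the vertex mark is $(U_i,D_i)$ and the edge mark records whether a meeting becomes a tie. Suppose these densities have two continuous derivatives in $\theta$ near $\theta^*$, as elements of $L^1$, with bounded norms. Suppose also that $u_c(\theta)$ is a function of $B_R(c)$ and its covariates and marks, with $|u_c(\theta)|+|\nabla u_c(\theta)|\le\gamma^{|B_R(c)|}$.

Vertex-disjoint graphs still carry independent marks, so the expansions in Lemma~\ref{local} apply. Each term is built from integrals against a product of at most $2|H|$ densities. Differentiating that product once or twice multiplies the bound on the term by at most $C|H|^2$. By Lemma~\ref{graphs}, $r_\alpha(\theta)$ has two bounded derivatives. Likewise, the covariance between an indicator or $u$ of cell $c$ and an indicator or $u$ of cell $d$ is Lipschitz in $\theta$ with constant $\rho_{cd}$. Since $r_\alpha(\theta)\ge\underline\pi$, summing over $d$ gives Assumption~\ref{a:score}(b).

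\subsection{Proof of Proposition~\ref{sharp} (sharpness)}

Here $t=(0,0)$ and $t'=(0,1)$. Write $\pi=1/\nu$. Given $\X$, $Z_i$ is a sum of independent Bernoulli variables with probabilities between $1/(2N)$ and $3/(2N)$. Also $Pr(D_i=0)\ge1/2$. This gives uniform overlap, and the outcomes are bounded. Assumption~\ref{a:loc} holds with $q_{ij}=3\nu/(2N)$.

(a) Let $I_i$ and $r_i$ refer to level $t$. The law of $\sum_iI_iX_i$ is symmetric, and its variance is $O(N)$ by Lemma~\ref{local}(a), (b) and Efron--Stein. The fitted means are therefore $O_p(N^{-1/2})$, and case (A) applies with $m=0$ and $L=\sum_iI_iX_i/r_i$. We have
\begin{gather*}
r_i=(1-\pi)\prod_{k\ne i}(1-\pi p_{ik}),\\
Pr(I_i=I_j=1\mid\X)=(1-\pi)^2\prod_{k\ne i,j}\{(1-\pi p_{ik})(1-\pi p_{jk})+\pi(1-\pi)p_{ik}p_{jk}\}.
\end{gather*}
Hence $\Gamma_{ij}=2\pi p_{ij}+\pi(1-\pi)\sum_{k\ne i,j}p_{ik}p_{jk}+O(N^{-2})$. Since $N^{-1}\sum_kX_k\pto0$, we obtain $r_i\pto(1-\pi)/e$ and
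\[
N\Gamma_{ij}=2\Big(1+\frac{X_iX_j}2\Big)+(\nu-1)\Big(1+\frac{X_iX_j}4\Big)+o_p(1),
\]
uniformly in $i$ and $j$. It follows that
\[
s_n^2=\frac1N\sum_i\Big(\frac1{r_i}-1\Big)+\frac1N\sum_{i\ne j}\Gamma_{ij}X_iX_j\pto\frac{e\nu}{\nu-1}-1+\frac{\nu+3}4 .
\]
Adding $\var(b_i)=1$ gives (\ref{exvar}). Liu's estimator is $\|\hat a\|_n^2$ plus the mean square of $\hat m_{(i,t)}-\hat m_{(i,t')}-\hat\tau$. The first part tends to $e/(1-\pi)$ and the second to zero.

(b) By (a), for each integer $\nu\ge2$ there is $N_\nu\geq3\nu$ such that $Pr(\sqrt N|\hat\tau-\tau|\le\nu^{1/4})\le2\nu^{-1/4}$ for all $N\ge N_\nu$. For large $N$, let $\nu_N$ be the largest $\nu$ with $N_\nu\le N$ and $3\nu/2\le\lambda_N$. Then $\nu_N\to\infty$, which proves the claim. \hfill$\square$

\subsection{Proof of Proposition~\ref{contig} (transfer)}

Part (a) says that $P_N$ is contiguous to $Q_N$. Contiguity is transitive, and it is preserved when the same random transformation is applied under both laws. It holds if the likelihood ratio is tight under the first law, and in particular if the ratio has bounded second moment under the second.

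Let $\Lambda_i=\sum_{j\ne i}p_{ij}D_j$ and $k=\sum_iD_i$. Then $\E[(\Lambda_i-\Lambda(V_i))^2]\le C/N$. For large $C_0$ and $N$, therefore, the conditions
\begin{equation}\label{good}
\sum_i(\Lambda_i-\Lambda(V_i))^2\le C_0,\qquad k\ge N\,Pr(D_1=1)/2
\end{equation}
hold with probability arbitrarily close to one. The array $(V_i,Y_i(\cdot))_{i\le N}$ has the same law under $P_N$ and $Q_N$. It thus suffices to prove contiguity of the conditional laws of $(Z_i)$ along any nonrandom sequence of arrays satisfying (\ref{good}). We pass from one law to the other in four steps.

\paragraph{Step 1: Poisson ties.} Replace each $W_{ij}$ by a Poisson variable with mean $p_{ij}$. The likelihood ratio has second moment $\prod_{i<j}e^{p_{ij}}(1-p_{ij}+p_{ij}^2)\le\exp(\sum_{i<j}p_{ij}^2)\le C$. After this change, the $Z_i$ of untreated units are independent Poisson variables with means $\Lambda_i$. They are independent of the $Z_i$ of treated units, which are the degrees in the multigraph on the $k$ treated units. Split that multigraph into two independent layers, with means $\underline h/N$ and $p'_{ij}=p_{ij}-\underline h/N$ for each pair.

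\paragraph{Step 2: the first layer.} Add to each treated unit a Poisson number of loops with mean $\underline h/(2N)$, each counting two toward its degree. With probability at least $e^{-\underline h/2}$ there are no loops, so the likelihood ratio is bounded. The layer now has a Poisson number $J$ of edges, with mean $\kappa=k^2\underline h/(2N)$, and its $2J$ endpoints are independent and uniform.

Compare its degrees with $k$ independent Poisson variables of mean $k\underline h/N$. Under both laws the vector is multinomial given its total, so the likelihood ratio is that of the totals. By Stirling's formula it is
\[
\frac{e^{\kappa}(2J)!}{J!\,(4\kappa)^J}\le C\exp\{\kappa-J+J\log(J/\kappa)\}\le C\exp\{(J-\kappa)^2/\kappa\},
\]
which is tight. We may therefore replace the degrees of the first layer by these independent Poisson variables.

\paragraph{Step 3: the second layer.} A treated unit now has mean degree $\tilde\Lambda_i=\Lambda_i+\underline h/N$. Multiplying the generating functions of the independent Poisson variables gives
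\begin{equation}\label{pgf}
\E\Big[\prod_i(1+x_i)^{Z_i}e^{-\tilde\Lambda_ix_i}\Big]=\exp\Big(\sum_{i<j}p'_{ij}x_ix_j\Big)=\exp(y^\top By/2).
\end{equation}
Here the indices run over treated units, $y_i=\tilde\Lambda_i^{1/2}x_i$, and $B_{ij}=p'_{ij}/(\tilde\Lambda_i\tilde\Lambda_j)^{1/2}$ with $B_{ii}=0$. The symmetric matrix $B$ is similar to the nonnegative matrix $(p'_{ij}/\tilde\Lambda_i)$. Since $\tilde\Lambda_i=k\underline h/N+\sum_{j\ne i}p'_{ij}$, the row sums of the latter are at most $1-\underline h/\bar h$. Hence $\|B\|\le1-\underline h/\bar h$. Also $\operatorname{tr}(B^2)\le(\bar h/\underline h)^2$.

Let $\tilde Q$ be the product of the Poisson laws with means $\tilde\Lambda_i$. The product inside the expectation in (\ref{pgf}) equals $\sum_{\bm j}H_{\bm j}(Z)y^{\bm j}/\sqrt{\bm j!}$, a sum over multi-indices, where the Charlier polynomials $H_{\bm j}$ are orthonormal in $L^2(\tilde Q)$. Write the right side as $\sum_{\bm j}c_{\bm j}y^{\bm j}/\sqrt{\bm j!}$. The monomials $y^{\bm j}/\sqrt{\bm j!}$ are orthonormal when $y$ is a standard complex Gaussian vector. For such a vector, diagonalizing $B$ gives
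\[
\sum_{\bm j}c_{\bm j}^2=\E\big[|\exp(y^\top By/2)|^2\big]=\det(I-B^2)^{-1/2}\le C,
\]
where the last bound follows from those on $\|B\|$ and $\operatorname{tr}(B^2)$. The function $\sum_{\bm j}c_{\bm j}H_{\bm j}$ thus belongs to $L^2(\tilde Q)$. The signed measure with this density has the generating function (\ref{pgf}), so it is the law of the treated degrees. The likelihood ratio therefore has bounded second moment, and we may replace that law by $\tilde Q$.

\paragraph{Step 4: the means.} All the $Z_i$ are now independent Poisson variables, with means $\tilde\Lambda_i$ that are within $\underline h/N$ of $\Lambda_i$. The likelihood ratio against the means $\Lambda(V_i)$ has second moment $\exp\{\sum_i(\tilde\Lambda_i-\Lambda(V_i))^2/\Lambda(V_i)\}$. This is bounded by (\ref{good}), because $\Lambda\ge\underline h\,Pr(D_1=1)$. Part (a) follows.

\paragraph{Part (b).} By (a), the convergence conditions hold under $P_N$ with $r^Q$ in place of $r$. Couple each Bernoulli tie with a Poisson variable of the same mean. Given all the $V_j$, this shows that the law of $Z_i$ is within total variation distance $\sum_jp_{ij}^2+|\Lambda_i-\Lambda(V_i)|$ of the Poisson law with mean $\Lambda(V_i)$. Taking expectations given $\X$ gives $\E[(r_\alpha-r^Q_\alpha)^2]\le C/N$. So $\|r-r^Q\|_n=O_p(N^{-1/2})$. Since $\|\hat m-\mu\|_n\pto0$, the conditions hold with $r$ as well. \hfill$\square$

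\end{document}
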